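\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ii}{\mathrm{i}}

\title{On Local Operations that Preserve Symmetries\\
and on When Their Results Are Polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkmann and Van den Camp proved that, for $k\le 3$, every $ck$-lsp- or $ck$-lopsp-operation turns $ck$-embedded graphs in orientable surfaces into $ck$-embedded graphs. For $k=3$ this says that polyhedrality is preserved. We replace this sufficient condition by a necessary and sufficient one. For every $k$, every operation $O$ and every embedded graph $G$ with at least two edges, we determine whether $O(G)$ is $ck$-embedded. For lsp-operations the surface may be non-orientable. In particular, every $c3$-operation other than the identity and the dual has a polyhedral result as soon as $G$, its dual and its radial graph are simple.
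\end{abstract}

\section{Introduction}

Operations such as \emph{dual}, \emph{ambo}, \emph{truncation} and \emph{gyro} are classical tools for building new polyhedra from old ones. Brinkmann, Goetschalckx and Schein \cite{BGS} placed them in a common framework: lsp-operations preserve all symmetries, and lopsp-operations preserve at least the orientation-preserving ones. Both kinds can be applied to graphs embedded in surfaces of any genus, where polyhedra are replaced by \emph{polyhedral embeddings}, the simple 3-connected embedded graphs of face-width at least three.

Mohar \cite{Moh} showed that the dual of a polyhedral embedding is polyhedral. Brinkmann and Van den Camp \cite{BV} extended this, in orientable surfaces, to all $c3$-operations, a class containing all the classical operations. Their theorem, quoted below as Theorem~\ref{thm:BV}, treats $ck$-embedded graphs for $k\in\{1,2,3\}$, where $c3$-embedded means polyhedral. Later Van den Camp \cite{V} determined which $c3$-operations preserve 3-connectivity without any assumption on the face-width, and Van den Camp and McKay \cite{VM} showed how to recognise $c2$- and $c3$-operations from an associated quadrangulation.

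These results describe operations that preserve a property. They do not say for which graphs $G$ the result $O(G)$ is polyhedral, and $G$ itself can be far from polyhedral: truncating the plane graph with two vertices and three parallel edges gives the triangular prism. In this article we answer that question. Theorem~\ref{thm:main} says that $O(G)$ is polyhedral exactly if $O$ is a $c3$-operation and $G$ meets the demands in Table~\ref{tab}. Unless $O$ is the identity or the dual, these demands only forbid small degrees and certain cycles of length 1 or 2, and which of them apply is decided by walks of length at most 4 in $O$. The same table settles the case $k=2$.

Throughout, \emph{operation} means lsp- or lopsp-operation. The surface may be any closed surface for an lsp-operation and is oriented otherwise. The following consequence weakens the hypothesis of \cite{BV} as far as possible.

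\begin{corollary}\label{cor:simple}
Let $O$ be a $c3$-operation other than the identity and the dual. If $G$, its dual and its radial graph are simple, then $O(G)$ is polyhedral. For $O=\mathit{ambo}$ this condition is also necessary.
\end{corollary}

In the plane the condition describes the simple graphs that are 2-connected and 3-edge-connected. Every polyhedral embedding satisfies it, so $c3$-lsp-operations preserve polyhedrality in non-orientable surfaces too.

The remaining values $k\ge4$ are settled by Theorem~\ref{thm:large}. Here the relevant operations are the \emph{square operations} of Definition~\ref{def:square}, which correspond to the Goldberg-Coxeter construction for 4-valent graphs \cite{DD}.

\begin{corollary}\label{cor:large}
Square operations turn $c4$-embedded graphs into $c4$-embedded graphs, and no other operation has a $c4$-embedded result. For $k\ge5$ the same holds for $ck$-embedded graphs with the identity and the dual in place of the square operations.
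\end{corollary}

The proofs compare $O(G)$ with the result of applying $O$ to a universal infinite map. Viewing maps as branched covers of the sphere and as quotients of a universal map is classical \cite{JS}, and a related description of operations is given in \cite{HMM}.

\section{Basic definitions}

An \emph{embedded graph} $G$ is a finite connected graph with at least one edge, 2-cell embedded in a closed surface $\Sigma$. Loops and parallel edges are allowed. The barycentric subdivision $B_G$ has vertices of type 0, 1 and 2 for the vertices, edges and faces of $G$. An edge of $B_G$ is a \emph{$j$-edge} if neither end has type $j$. The faces of $B_G$ are \emph{chambers}, and $C\sigma_j$ is the chamber on the other side of the $j$-edge of $C$.

The 1-edges form the \emph{radial graph} $R_G$. It is bipartite, and its degrees are the degrees and face sizes of $G$. Its faces are quadrangles, each with a vertex of type 1 as its \emph{centre}. Their diagonals form $G$ and its dual, which we denote by $G_0$ and $G_2$. The \emph{medial graph} $M_G$ is the dual of $R_G$, with the centres as vertices. It is a deformation retract of the surface $\Sigma^\circ$ obtained by removing the vertices of $R_G$ from $\Sigma$. We call a loop of $G$ \emph{tight} if it is two-sided and, in some direction around its vertex, exactly one edge end lies between its two ends.

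\begin{definition}[\cite{BV}]
The \emph{face-width} of $G$ is half the minimum length of a non-contractible cycle in $B_G$, or equivalently in $R_G$. It is infinite in the sphere. The graph $G$ is \emph{$ck$-embedded} if it has no cut with fewer than $k$ vertices and its face-width, degrees and face sizes are all at least $k$.
\end{definition}

Every embedded graph is $c1$-embedded, so we only consider $k\ge2$.

\begin{lemma}\label{lem:radial}
An embedded graph $G$ is $ck$-embedded if and only if $R_G$ has minimum degree at least $k$ and
\begin{description}
\item[(i)] for $k=2$: $R_G$ is simple;
\item[(ii)] for $k=3$: $R_G$ is simple and each of its 4-cycles bounds a face;
\item[(iii)] for $k\ge4$: the face-width is at least $k$.
\end{description}
\end{lemma}

\begin{proof}
Parts (i) and (ii) restate known facts \cite{Moh,BV}. Being $c2$-embedded means that all faces are bounded by cycles of length at least 2, which is (i). Being $c3$-embedded means that $G$ is simple and 3-connected, its faces are bounded by cycles, and two faces that meet share just a vertex or just an edge; the 3-connectivity follows from the other conditions once all degrees are at least 3. This gives the conditions in (ii). Conversely, under these conditions any two common vertices of two faces are joined by a common edge. This excludes parallel edges. It also excludes three common vertices, as the two faces would be bounded by the same triangle, with vertices of degree 2.

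In (iii) the conditions are necessary by definition. Assume that they hold.

\textbf{Claim 1:} If $R_G$ has minimum degree at least $k\ge4$, then a disc bounded by a cycle of length less than $2k$ has no vertex of $R_G$ in its interior.

\emph{Proof of Claim 1:} Take a counterexample with the fewest faces, and let $d(x)$ be the degree of $x$ within the disc. Euler's formula gives
\[\sum_{x\text{ inner}}(4-d(x))+\sum_{x\text{ on the boundary}}(3-d(x))=4.\]
The first sum is at most $4-k$, so at least $k$ boundary vertices have $d(x)=2$. Two of them must be consecutive on the boundary. They lie in a quadrangle with three edges on the boundary, and removing it leaves a smaller counterexample. \hfill$\square$

Suppose that $X$ is a cut with $|X|<k$, and let $K$ be a component of $G-X$. Let $N$ be the set of quadrangles with a corner in $K$. The boundary of $N$ modulo 2 is a union of edge-disjoint cycles whose vertices of type 0 lie in $X$. These cycles have length less than $2k$, so they bound discs, and by Claim~1 no vertex outside $X$ of type 0 lies in one of these closed discs. The sum modulo 2 of the discs is $N$ or its complement. So the quadrangles at the vertices of $G-X$ are all in $N$ or all outside $N$. This is impossible, as $G-X$ has a second component.
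\end{proof}

\begin{definition}[\cite{BV}]
A \emph{lopsp-operation} is a triangulation $O$ of the sphere $S$, with a proper labelling of its vertices by the types $0,1,2$ and with three \emph{special vertices} $v_0,v_1,v_2$. The vertices $v_0$ and $v_2$ do not have type 1. Vertices of type 1 have degree 4, except that $v_1$ has degree 2 if it has type 1. An \emph{lsp-operation} is a triangulated triangle $\Delta$ with corners $v_0,v_1,v_2$ whose double is a lopsp-operation. \emph{Side $j$} of $\Delta$ is the side opposite to $v_j$.
\end{definition}

To apply a lopsp-operation, cut $S$ open along a path from $v_1$ through $v_0$ to $v_2$. Glue a copy of this patch into every pair of chambers sharing a 0-edge, respecting the orientation and placing $v_j$ on the vertices of type $j$. The outcome is $B_{O(G)}$, and it does not depend on the path \cite{BV}. An lsp-operation is applied by gluing a copy of $\Delta$ into every chamber, which needs no orientation. In orientable surfaces it has the same result as its double \cite{BV}, and we identify the two.

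For $k\le3$, a \emph{$ck$-operation} is one whose associated tiling, the result of applying it to the hexagonal tiling, is $k$-connected and has faces of size at least $k$.

\begin{theorem}[Brinkmann and Van den Camp \cite{BV}]\label{thm:BV}
For $k\le3$ and graphs in orientable surfaces the following are equivalent: $O$ is a $ck$-operation; $O(G)$ is $ck$-embedded for every $ck$-embedded $G$; $O(G)$ is $ck$-embedded for some $ck$-embedded $G$.
\end{theorem}

Let $Q$ be the plane bipartite graph formed by the 1-edges of $O$. It is essentially the \emph{predecoration} of \cite{VM}. Its faces are quadrangles, except that $v_1$ lies inside a face of size 2 if it has type 1. We call $v_0$ and $v_2$ the \emph{poles}. They are always vertices of $Q$. If $Q$ is a single edge, then $O$ is the identity or the dual, and we call it \emph{trivial}. Faces, and the two \emph{sides} of a cycle in $S$, are open sets. From now on $i$ denotes an element of $\{0,2\}$.

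\begin{definition}
If a face of a connected subgraph of $Q$ contains exactly one special vertex $v$, its boundary walk is a \emph{contour around $v$}. A \emph{ring around $v_i$} is a contour around $v_i$ that visits no pole. A \emph{lasso at $v_i$} is a contour of length 4 that visits $v_i$ exactly once and does not visit the other pole.

For $k\in\{2,3\}$, the graph $G$ \emph{meets the demands of $O$ for $k$} if it satisfies the entry in column $k$ of Table~\ref{tab} for every listed property that $O$ has.
\end{definition}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6cm}|p{3cm}|p{3.4cm}|}
\hline
& Property of $O$ & Demand for $k=2$ & Demand for $k=3$\\
\hline
$A_i$ & $v_i$ has degree 1, or there is a ring of length 2 around $v_i$ & degrees in $G_i$ are $\ge2$ & degrees in $G_i$ are $\ge3$\\
$A_i'$ & $v_i$ has degree 2, or there is a ring of length 4 around $v_i$ & -- & degrees in $G_i$ are $\ge2$\\
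$B_i$ & $v_i$ is adjacent to $v_1$ or lies on a 2-cycle & $G_i$ has no loop & $G_i$ is simple\\
$B_i'$ & there is a lasso at $v_i$ & -- & $G_i$ has no loop\\
$C$ & the poles are adjacent & $R_G$ is simple & $G$ is polyhedral\\
$C'$ & the poles have a common neighbour & -- & $R_G$ is simple\\
$D$ & $v_1$ lies on a 2-cycle & $M_G$ has no loop & $M_G$ is simple\\
$E$ & a ring of length 2 around $v_0$ shares a vertex with a ring of length 2 around $v_2$ & -- & $G$ has no tight loop\\
$F$ & $O$ is an lsp-operation, and a closed walk of length $\le4$ in $\Delta$ avoids the poles and meets all three sides & -- & $M_G$ has no one-sided loop\\
\hline
\end{tabular}
\caption{\label{tab}The demands of an operation. Degrees, adjacency, cycles and walks in the second column refer to $Q$. The demands for $k=3$ imply those for $k=2$.}
\end{table}

\section{The universal result of an operation}

Take a quadrangle whose corners have the types $0,2,0,2$. Glue a new such quadrangle to every free side, with matching types, and continue indefinitely. Call the resulting oriented complex $\Omega$. Every finite part of $\Omega$ lies in a polygon made of quadrangles that has all their corners on its boundary. The sides form a graph $R_\Omega$, the diagonals between corners of type $i$ form a graph $\Omega_i$, and the centres of neighbouring quadrangles are joined in a tree $M_\Omega$. All these graphs are simple.

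For every $G$ there is a map $\kappa:\Omega\to\Sigma$ that takes quadrangles to faces of $R_G$ and, away from the corners, is the universal covering of $\Sigma^\circ$. We apply $O$ to $\Omega$ just as to $G$, and let $U$ be the graph formed by the 1-edges of the outcome. Then $U$ depends only on $O$, and $\kappa$ maps it onto
\[R:=R_{O(G)}.\]

Mapping each copy of the patch to $O$ gives a covering $\pi:\Omega\to S$, branched only over the special vertices, with $U=\pi^{-1}(Q)$. If $\Sigma$ is orientable, we get $\pi_G:\Sigma\to S$ in the same way, and $\pi=\pi_G\circ\kappa$. Otherwise this applies to the lift $\tilde G$ of $G$ to the orientable double cover, and $O(\tilde G)$ is a double cover of $O(G)$.

The copies of $v_j$ in $\Omega$ or $\Sigma$ are the \emph{$j$-points}, and the 0- and 2-points are the \emph{pole points}. The 1-points are the centres, and there the branching has order 2. Pole points have infinite degree in $U$. Every other vertex of $U$ has the same degree as its image in $R$.

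\begin{lemma}\label{lem:arcs}
Let $\gamma$ be a simple arc or simple loop in $S$ that meets the special vertices exactly in its ends. Up to an isotopy fixing all 0-, 1- and 2-points, $\pi^{-1}(\gamma)$ is
\begin{description}
\item[(i)] $R_\Omega$, if $\gamma$ joins the poles;
\item[(ii)] $\Omega_i$ subdivided at the centres, if $\gamma$ joins $v_i$ and $v_1$;
\item[(iii)] $\Omega_i$ with every edge doubled, if $\gamma$ is a loop at $v_i$ separating the other special vertices;
\item[(iv)] $M_\Omega$, if $\gamma$ is a loop at $v_1$ separating the poles.
\end{description}
If $\gamma$ is a loop that does not separate the other special vertices, its lifts are closed. For orientable $\Sigma$ the same holds with $\pi_G$ and $G$ in place of $\pi$ and $\Omega$.
\end{lemma}

\begin{proof}
In a sphere with three marked points, each of these kinds of arcs and separating loops forms a single isotopy class \cite[Proposition 2.2]{FM}, and isotopies lift. So one curve of each kind suffices. The images of a 1-edge, a 2-edge and a 0-edge of a chamber give (i) and (ii). For (iii) and (iv), take a loop that starts at one end of an arc from (ii) and runs closely around that arc. A non-separating loop bounds a disc without branch points.
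\end{proof}

Every cycle of $U$ lies in one of the polygons mentioned above, so it bounds a unique compact disc, and this disc has no pole point in its interior. For $k\in\{2,3\}$ we say that \emph{$U$ is $ck$} if it has minimum degree at least $k$ and every cycle of length less than $2k$ bounds a face. In particular $U$ is then simple. If $O$ is trivial, then $U=R_\Omega$ is $c3$.

\begin{lemma}\label{lem:U}
Let $k\in\{2,3\}$. If $O(G)$ is $ck$-embedded for some $G$ with at least two edges, then $U$ is $ck$.
\end{lemma}

\begin{proof}
The conditions in Lemma~\ref{lem:radial}(i) and (ii) pass to unbranched covers, so we may assume that $\Sigma$ is orientable. The degree condition for $U$ is clear.

Suppose that $U$ has a 2-cycle. If its edges have different images in $Q$, they have different images in $R$, so $R$ is not simple. If they have the same image, then $\pi$ branches at both ends. The image then joins two special vertices, and Lemma~\ref{lem:arcs}(i) or (ii) gives a contradiction. This proves the case $k=2$. Let $k=3$.

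If the poles are adjacent, $R$ contains a copy of $R_G$, so $R_G$ is simple. A simple quadrangulation with a vertex of degree 1 has only one face, while $R_G$ has at least two. So $R_G$ contains a 4-cycle. It bounds a face of $R$, which is then also a face of $R_G$. The image of this face in $S$ is the complement of the edge $v_0v_2$. Hence $O$ is trivial and $U$ is $c3$.

If the poles are not adjacent, let $Z$ be a 4-cycle of $U$ bounding the disc $H$. Then $H$ contains at most two pole points. The walk $\kappa(Z)$ runs in a tree or bounds a face $f_0$ of $R$. For a face $f$ of $R$, let $n(f)$ be the number of faces in $H$ that are mapped to $f$. The 2-chain $\sum n(f)f$ has boundary $\kappa(Z)$. So $n$ has a constant value $n_0$, except that $n(f_0)=n_0\pm1$ if $f_0$ exists. If $n_0=0$, then $H$ is a single face, as required.

Suppose that $n_0>0$. Contracting $\kappa(Z)$ in the tree or across $f_0$ extends $\kappa|_H$ to a map of degree $n_0$ from a sphere to $\Sigma$. So $\Sigma$ is a sphere, and by Euler's formula it contains at least four pole points. Each of them lies on a face other than $f_0$ and therefore in $\kappa(H)$, a contradiction.
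\end{proof}

\begin{lemma}\label{lem:digons}
Let $U$ be $c2$.
\begin{description}
\item[(i)] Both sides of a 2-cycle of $Q$ contain a special vertex. So a 2-cycle through a special vertex avoids and separates the other two.
\item[(ii)] If $U$ is $c3$ and a side of a 2-cycle contains $v_1$ and no pole, then this side is a face of $Q$.
\item[(iii)] If $U$ is $c3$ and the poles are adjacent, then $O$ is trivial.
\end{description}
\end{lemma}

\begin{proof}
A side without special vertices lifts to a disc bounded by a 2-cycle, which proves (i). A side as in (ii) lifts to a disc bounded by a closed walk of length 4 that never turns back along an edge. This walk is a 4-cycle, so the disc is a face. In (iii), $U$ contains a copy of $R_\Omega$, all of whose quadrangles must be faces of $U$.
\end{proof}

We call a closed walk in $R$ \emph{inessential} if it is the image of a closed walk in $U$, and \emph{essential} otherwise. A closed walk without pole points is inessential exactly if it is null-homotopic in $\Sigma^\circ$. All homotopies of such walks are taken in $\Sigma^\circ$.

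\begin{lemma}\label{lem:lift}
Let $k\in\{2,3\}$ and let $U$ be $ck$. If $O(G)$ is $ck$-embedded, then every closed walk of length less than $2k$ in $R$ is inessential. Conversely, if every cycle of length less than $2k$ in $R$ is inessential and every pole point has degree at least $k$ in $R$, then $O(G)$ is $ck$-embedded.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:radial}. If $O(G)$ is $ck$-embedded, such a walk runs in a tree or bounds a face, and in both cases it has a closed lift. Conversely, an inessential cycle is the image of a cycle of $U$ of the same length. So there is no inessential 2-cycle, and for $k=3$ every inessential 4-cycle bounds a face.
\end{proof}

\section{Short essential cycles}

In this section we show that a short essential cycle can only arise in one of the ways listed in Table~\ref{tab}. Cycles through pole points will be cut at these points and handled with the following lemma.

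\begin{lemma}\label{lem:paths}
Let $U$ be $c2$, and let $X$ be a path in $U$ between different pole points $x,x'$ that contains no other pole point.
\begin{description}
\item[(i)] If $X$ has length 1, then $C$ holds and $x,x'$ are adjacent in $R_\Omega$.
\item[(ii)] If $X$ has length 2, then either $C'$ holds and $x,x'$ are adjacent in $R_\Omega$, or for some $i$ property $B_i$ holds and $x,x'$ are adjacent in $\Omega_i$.
\item[(iii)] If $U$ is $c3$, $X$ has length 4 and $x,x'$ are $i$-points, then one of the following is true:
\begin{description}
\item[(a)] $B_i$ or $B_i'$ holds, and $x,x'$ are adjacent in $\Omega_i$;
\item[(b)] $B_i$ and one of $A_i,A_i'$ hold, and $\Omega_i$ has a path $x\,x''x'$ whose edges are consecutive around $x''$.
\end{description}
\end{description}
\end{lemma}

\begin{proof}
Note that $\pi(X)$ can turn back along an edge only at $v_1$. Part (i) is Lemma~\ref{lem:arcs}(i).

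In (ii), let $y$ be the middle vertex of $\pi(X)$. If $y=v_1$, then $x$ and $x'$ are corners of one quadrangle by Lemma~\ref{lem:arcs}(ii), and the statement follows. Otherwise $\pi(X)$ is a path between the poles or a 2-cycle through a pole. Then we use Lemma~\ref{lem:arcs}(i), or Lemmas~\ref{lem:digons}(i) and~\ref{lem:arcs}(iii).

In (iii), assume by symmetry that $i=0$. Write $X=x\,x_1x_2x_3\,x'$ and $\pi(X)=v_0\,y\,z\,y'v_0$.

\emph{Case 1: $v_1$ occurs once in $\pi(X)$.} Then $\pi(X)$ consists of two paths between $v_0$ and $v_1$. So $x$ and $x'$ are the corners of type 0 of one quadrangle. If $v_1\in\{y,y'\}$, then $B_0$ holds. If $z=v_1$, the boundary walk of the only face of the path $v_0\,y\,v_1$ is a lasso. This gives (a).

\emph{Case 2: $v_1$ occurs twice.} Then $y=y'=v_1$ and $B_0$ holds. The 2-cycle $v_1z\,v_1$ separates the poles, so it is a ring around $v_0$ and $A_0$ holds. By Lemma~\ref{lem:arcs}(iv), $x_1$ and $x_3$ are the centres of neighbouring quadrangles. These have a common corner $x''$ of type 0, and $x$ is a corner of the first and $x'$ of the second. We get (a) if $x''\in\{x,x'\}$, and (b) otherwise.

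\emph{Case 3: $v_1$ does not occur, and either $y\ne y'$ or the first and last edges of $\pi(X)$ are equal.} Then $\pi(X)$ is a 4-cycle, or a 2-cycle with a pendant edge. In both cases it is the boundary walk of a face of the subgraph that it spans. Pushing it slightly into that face gives a simple loop at $v_0$ with a lift from $x$ to $x'$. As $x\neq x'$, this loop separates $v_1$ from $v_2$. So $\pi(X)$ is a lasso, and Lemma~\ref{lem:arcs}(iii) gives (a).

\emph{Case 4: $v_1$ does not occur, and $\pi(X)$ consists of the 2-cycles $v_0\,y\,v_0$ and $y\,z\,y$.} Then $B_0$ holds. By Lemma~\ref{lem:digons}, the first 2-cycle bounds a face $f$ of $Q$ containing $v_1$, and the side of the second 2-cycle away from $v_0$ contains $v_2$. The region $\Phi$ between the two 2-cycles therefore contains no special vertex. Its lifts are bounded by 4-cycles, so they are faces of $U$. Hence $v_0$ has degree 2 and $A_0'$ holds.

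One lift of $\Phi$ has the boundary $x''x_1x_2x_3$ for some 0-point $x''$. Next to it around $x''$ lie two lifts of $f$, one at $x_1$ and one at $x_3$. Their diagonals between 0-points are consecutive edges of $\Omega_0$ at $x''$. The ends of the first are the only 0-points adjacent to $x_1$, so they include $x$. In the same way the ends of the second include $x'$. Again we get (a) if $x''\in\{x,x'\}$, and (b) otherwise.
\end{proof}

\begin{lemma}\label{lem:eight}
Let $U$ be $c2$ and $\Sigma$ orientable. Let $w_1,w_2$ be different 2-cycles of $Q$ that share a vertex $y$ and avoid the special vertices. Their union has three faces $\Phi_1,\Phi_2,\Phi$, where $\Phi_j$ is bounded by $w_j$ and $\Phi$ by a walk of length 2 or 4.

Let $g_j$ be $w_j$ traversed from $y$ with $\Phi_j$ on the left. Then $g_1g_2$ is freely homotopic, within the union, to the boundary of $\Phi$. If $v_0\in\Phi_1$, $v_2\in\Phi_2$ and $v_1\in\Phi$, then $g_1g_2^{-1}$ has a closed lift to $\Sigma$ if and only if $G$ has a tight loop, and every closed lift is essential.
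\end{lemma}

\begin{proof}
By Lemma~\ref{lem:digons}(i) there are no four parallel edges. So the union consists of three parallel edges or of two 2-cycles touching in $y$. This gives the statements about the faces and about $g_1g_2$.

For the last statement, take an arc from $v_0$ through $\Phi_1$ to $y$ and on through $\Phi$ to $v_1$. Its preimage in $\Sigma$ is a copy of $G$ with one lift of $y$ on every half-edge. Let $h\in\{g_1g_2,g_2g_1\}$ be the loop that goes around $\Phi$ from the angle at $y$ used by the arc. A lift of $g_1$ leads from a half-edge to the next one around its vertex. A lift of $h$ leads to the other half of the same edge. As $g_1g_2^{-1}$ is conjugate to $g_1^2h^{-1}$, it has a closed lift exactly if $G$ has a tight loop. Since $\Omega_0$ has no loops, no lift to $\Omega$ is closed.
\end{proof}

\begin{lemma}\label{lem:free}
Let $k\in\{2,3\}$ and let $U$ be $ck$. If $R$ has an essential cycle $W$ of length less than $2k$ without pole points, then $G$ does not meet the demands of $O$ for $k$.
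\end{lemma}

\begin{proof}
\textbf{Two-sided cycles.} Let $W$ be two-sided. We will only use the rows $A_i$, $A_i'$, $D$ and $E$. If $\tilde G$ violates one of them, so does $G$. We may therefore assume that $\Sigma$ is orientable. Let $w=\pi_G(W)$, which can turn back only at $v_1$. The orders of branching give two facts.
\begin{itemize}
\item If a curve going $d$ times around $v_i$ has a closed lift, then $G_i$ has a vertex whose degree divides $d$.
\item A curve going once around $v_1$ has no closed lift. The lifts of a curve going twice around $v_1$ are null-homotopic.
\end{itemize}

\emph{Case 1: $w$ is a cycle.} This is always so if $W$ has length 2. If $w$ avoids $v_1$, one of its sides contains at most one special vertex. As $W$ is closed and essential, there is such a vertex and it is a pole $v_i$. So $w$ is a ring around $v_i$, and $G_i$ has a vertex of degree 1.

If $w$ contains $v_1$, then by Lemma~\ref{lem:arcs} it separates the poles and $W$ is homotopic to a loop of $M_G$. In an orientable surface such a loop comes from a vertex of degree 1 in $G_0$ or $G_2$, and $w$ is a ring around both poles. In both situations row $A_i$ is violated if $W$ has length 2, and row $A_i'$ if it has length 4.

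In the remaining cases $k=3$ and $w=w_1w_2$, where $w_1,w_2$ are closed walks of length 2 at a vertex $y$.

\emph{Case 2: $v_1$ occurs twice in $w$.} Take $y=v_1$. Then $w_1$ and $w_2$ are 2-cycles separating the poles, so $D$ holds. By Lemma~\ref{lem:arcs}(iv), $W$ is homotopic to a closed walk of length 2 in $M_G$. As $W$ is essential, $M_G$ is not simple.

\emph{Case 3: $v_1$ occurs once}, say $w_1=y\,v_1y$. Then $w_2$ is a 2-cycle. By Lemma~\ref{lem:digons}, one of its sides contains exactly one pole, say $v_0$, and the other contains $v_1$ and $v_2$.

If $w_1$ uses one edge twice, then $w$ is a ring of length 4 around $v_2$. As $W$ does not turn back, it bounds a lift of the corresponding face. So $G_2$ has a vertex of degree 1 and row $A_2'$ is violated.

Otherwise $w_1$ is a 2-cycle separating the poles, and $D$ holds. The region between $w_1$ and $w_2$ contains no special vertex. Moving the lift of $w_2$ across a lift of this region, we see that $W$ is homotopic to a closed walk of length 4 in $\pi_G^{-1}(w_1)$. This graph is $M_G$ with every edge subdivided once, so $M_G$ is not simple.

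\emph{Case 4: $v_1$ does not occur.} Then $w_1$ and $w_2$ are 2-cycles. If they are different, we use the notation of Lemma~\ref{lem:eight}. Up to reversal, $w$ is then $g_1g_2$ or $g_1g_2^{-1}$.

Suppose that the 2-cycles are equal or that $\Phi$ contains no special vertex. As $W$ is essential, $w$ is then homotopic to $w_1$ traversed twice. One side of $w_1$ contains exactly one special vertex, which must be a pole $v_i$. So $G_i$ has a vertex of degree at most 2, and row $A_i$ is violated.

Otherwise each of $\Phi_1,\Phi_2,\Phi$ contains exactly one special vertex. If $v_1\in\Phi_j$, then lifts of $g_j$ and $g_j^{-1}$ with the same start are homotopic. So $W$ is homotopic to a lift of the boundary of $\Phi$, which is a ring of length 2 or 4 around a pole $v_i$. Then $G_i$ has a vertex of degree 1, and row $A_i$ or $A_i'$ is violated. If $v_1\in\Phi$, then $g_1g_2$ has no closed lift, so $w=g_1g_2^{-1}$. Now $E$ holds, and $G$ has a tight loop by Lemma~\ref{lem:eight}.

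\textbf{One-sided cycles.} Now $O$ is an lsp-operation. For every edge of $W$ choose a chamber of $G$ that contains it. At each vertex of $W$ we pass from one chosen chamber to the next by one of the following words: the empty word, a letter $\sigma_j$ if the vertex lies on a copy of side $j$, or $\sigma_0\sigma_2$ if it is a 1-point. Together they form a cyclic word, which has odd length because $W$ is one-sided. Each letter $\sigma_1$ corresponds to an edge of $M_G$, and $W$ is homotopic to the resulting closed walk in $M_G$.

Cancel pairs of adjacent letters $\sigma_1$. As $W$ has at most four vertices, at most two letters $\sigma_1$ remain. At least one remains, since $W$ is not null-homotopic.

If one remains, the word reduces to $\sigma_1h$, where $h$ is an even word in the commuting involutions $\sigma_0,\sigma_2$. As $\sigma_1$ fixes no chamber, $h=\sigma_0\sigma_2$. So $F$ holds and $M_G$ has a one-sided loop, which settles $k=3$. If $W$ has length 2, then moreover $v_1$ is adjacent to an inner vertex of side 1. This edge and its mirror image form a 2-cycle, so $D$ holds and the demand for $k=2$ is violated.

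If two remain, then $k=3$ and the word is $\sigma_1h\sigma_1h'$, where $h$ and $h'$ are non-empty and come from single vertices. By parity one of them is $\sigma_0\sigma_2$, so $D$ holds as before. As $W$ is homotopic to a closed walk of length 2 in $M_G$, this graph is not simple.
\end{proof}

\section{The effect of lsp- and lopsp-operations on polyhedrality}

\begin{theorem}\label{thm:main}
Let $k\in\{2,3\}$, let $O$ be an operation and let $G$ be an embedded graph with at least two edges. Then $O(G)$ is $ck$-embedded if and only if $O$ is a $ck$-operation and $G$ meets the demands of $O$ for $k$.
\end{theorem}

\begin{proof}
Assume first that $U$ is $ck$. We show that $O(G)$ is $ck$-embedded if and only if $G$ meets the demands. If $k=3$ and the poles are adjacent, then $O$ is trivial by Lemma~\ref{lem:digons}(iii). Its only properties are $A_0$, $A_2$ and $C$, and the statement follows from Lemma~\ref{lem:radial}. So for $k=3$ we assume that the poles are not adjacent.

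\medskip
\textbf{Claim 1:} If $O(G)$ is $ck$-embedded, then $G$ meets the demands.

\emph{Proof of Claim 1:} By Lemmas~\ref{lem:radial} and~\ref{lem:lift}, $R$ has no vertex of degree less than $k$ and no essential closed walk of length less than $2k$.

\emph{Rows $A_i,A_i'$.} A vertex of degree $d$ in $G_i$ has degree $d\cdot\deg_Q(v_i)$ in $R$. A ring of length $m$ around $v_i$ gives a closed walk of length $dm$ that is homotopic to a small circle around this vertex, and so is essential. This gives the stated bounds on $d$.

\emph{Rows $B_i,B_i',C,C'$.} Let $\Lambda$ be $\Omega_i$ in the first two rows and $R_\Omega$ in the other two, and let $m$ be $2,4,1,2$ respectively. By Lemma~\ref{lem:arcs}, the ends of every edge of $\Lambda$ are joined in $U$ by a walk of length $m$ without inner pole points. (For $B_i'$, push the lasso into its face.) Such a walk is determined by its image in $R$ up to a deck transformation of $\kappa$. As $\Lambda$ is simple, a loop of $\kappa(\Lambda)$ therefore gives an essential closed walk of length $m$, and two parallel edges give one of length $2m$. These are the stated demands.

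\emph{Row $D$.} By Lemma~\ref{lem:arcs}(iv), every edge of $M_G$ is homotopic to a walk of length 2 in $R$. So a cycle of length $n$ in $M_G$ gives an essential closed walk of length $2n$.

\emph{Row $E$.} Suppose that $G$ has a tight loop. Then $M_G$ is not simple, so by row $D$ both rings avoid $v_1$. They are then different 2-cycles $w_1$ around $v_0$ and $w_2$ around $v_2$. As $\Phi_1$ and $\Phi_2$ are disjoint, we have $v_0\in\Phi_1$, $v_2\in\Phi_2$ and $v_1\in\Phi$. Lemma~\ref{lem:eight}, applied to $G$ or $\tilde G$, gives an essential closed walk of length 4.

\emph{Row $F$.} A one-sided loop of $M_G$ gives a chamber fixed by $\sigma_0\sigma_2\sigma_1=\sigma_2\sigma_0\sigma_1$. Start the given walk in this chamber, directly after a visit to side 1, and cross into the neighbouring chamber once at each of the three sides. The outcome is a closed walk of length at most 4 in $R$. It is one-sided and hence essential. \hfill$\square$

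\medskip
\textbf{Claim 2:} If $G$ meets the demands, then $O(G)$ is $ck$-embedded.

\emph{Proof of Claim 2:} By rows $A_i$ and $A_i'$, all pole points have degree at least $k$ in $R$. By Lemmas~\ref{lem:lift} and~\ref{lem:free}, it remains to show that a cycle $W$ of length less than $2k$ through a pole point is inessential. It contains one or two pole points, and if there are two, they are opposite on $W$.

Suppose that there are two. Lift the two halves of $W$ to $U$. By Lemma~\ref{lem:paths}(i) or (ii), both lifts join the ends of an edge of the same graph $\Lambda\in\{R_\Omega,\Omega_0,\Omega_2\}$. By row $C$, $C'$ or $B_i$, the graph $\kappa(\Lambda)$ is simple. So the two edges have the same image. After a deck transformation the two lifts have the same ends, and $W$ is inessential.

Suppose that there is one, an $i$-point. Lift $W$ from there to a walk from $x$ to $x'$, and assume that $x\ne x'$. We apply Lemma~\ref{lem:paths}(ii) or (iii). If $x$ and $x'$ are adjacent in $\Omega_i$, then $G_i$ has a loop, contrary to row $B_i$ or $B_i'$. In case (iii)(b), $G_i$ is simple, so the edges $xx''$ and $x''x'$ have the same image. As they are consecutive around $x''$, the vertex $\kappa(x'')$ has degree 1 in $G_i$, contrary to row $A_i$ or $A_i'$. So $x=x'$ and $W$ is inessential. \hfill$\square$

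\medskip
The tetrahedron $T$ meets all demands in the table. So by Claim~2 and Lemma~\ref{lem:U}, $U$ is $ck$ exactly if $O(T)$ is $ck$-embedded. By Theorem~\ref{thm:BV} this means that $O$ is a $ck$-operation. The theorem now follows from Lemma~\ref{lem:U} and the two claims.
\end{proof}

The two claims do not use the number of edges, so for $ck$-operations the criterion holds for every $G$. For other operations the assumption is needed. Let $O$ be the quotient of the barycentric subdivision of the cube by the half-turn about an axis through two opposite faces. Take these faces as $v_1$ and $v_2$, and a vertex of the second face as $v_0$. The poles are adjacent and $O$ is not trivial, so $O$ is not a $c3$-operation. Yet it turns the plane graph $K_2$ into the cube.

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
As $O$ is a non-trivial $c3$-operation, $C$ does not hold. As $G_0$ and $G_2$ are simple, both have minimum degree at least 3. A loop or 2-cycle of $M_G$ would require a loop, two parallel edges or a vertex of degree at most 2 in $G$. So $M_G$ is simple and all demands are met. For ambo, $Q$ is the path $v_0v_1v_2$, so $B_0$, $B_2$ and $C'$ hold.
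\end{proof}

Other operations need less. For truncation, $Q$ consists of a 2-cycle through $v_2$ with a pendant edge to $v_0$ at its other vertex. The table shows that the truncation of a graph $G$ with at least two edges is polyhedral exactly if $G_2$ and $R_G$ are simple. For gyro, $Q$ consists of three parallel edges together with pendant edges to $v_0$ and $v_2$ at one of their ends. The result is polyhedral exactly if $R_G$ is simple and all degrees and face sizes of $G$ are at least 3.

\section{The effect of lsp- and lopsp-operations for $k\ge4$}

\begin{definition}\label{def:square}
An operation is a \emph{square operation} if in $Q$ both poles have degree 1, $v_1$ has degree 2 if it is a vertex of $Q$, and all other vertices have degree 4.
\end{definition}

For a square operation, make every quadrangle of $Q$ a unit square, and a face of size 2 the quotient of a unit square by a half-turn. Then $S$ is flat, apart from cone angles of $90^\circ$ at the poles and $180^\circ$ at $v_1$. So $S$ is the quotient of the plane by a group generated by two quarter-turns, and $Q$ lifts to the unit grid $\mathbb Z[\ii]$.

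The points over the poles form a sublattice $\omega\mathbb Z[\ii]$, in which the two poles alternate. By Lemma~\ref{lem:arcs}(i), $R$ arises from $R_G$ by filling every quadrangle with the part of the grid in the square spanned by $\omega$ and $\ii\omega$. This is the construction of \cite{DD}. The absolute values $a\ge b\ge0$ of the two coordinates of $\omega$ are the \emph{parameters} of $O$. The trivial operations have parameters $(1,0)$. For an lsp-operation the reflection in the line through $0$ and $\omega$ preserves the grid, so $b=0$ or $b=a$.

A \emph{Petrie walk} is a closed walk in $M_G$ that leaves every vertex by the edge opposite to the one by which it entered. It is one-sided exactly if its length is odd.

\begin{theorem}\label{thm:large}
Let $k\ge4$. If $O$ is trivial, then $O(G)$ is $ck$-embedded if and only if $G$ is. If $O$ is not trivial, then $O(G)$ is $ck$-embedded if and only if $k=4$, $O$ is a square operation, all degrees and face sizes of $G$ are at least 4, and the following hold for the parameters $(a,b)$ of $O$:
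\begin{description}
\item[(i)] if $(a,b)=(1,1)$, the graph $G_0\cup G_2\cup R_G$ on the pole points has no non-contractible cycle of length at most 3;
\item[(ii)] if $a\in\{2,3\}$, then $G_0$ and $G_2$ have no loops;
\item[(iii)] if $a\ge2$ and $a+b\le3$, then $R_G$ is simple;
\item[(iv)] if $a\ge2$, there is no Petrie walk of odd length $n$ with $n(a+b)\le6$.
\end{description}
\end{theorem}

\begin{proof}
For trivial $O$ we have $R=R_G$, and Lemma~\ref{lem:radial}(iii) applies. Let $O$ be non-trivial, and suppose that $R$ has minimum degree at least 4. Euler's formula for $Q$ gives
\[\sum_{x}(4-\deg x)+\sum_{f}(4-\operatorname{size}f)=8,\]
with sums over the vertices and the faces. Each pole contributes at most 3. The vertex $v_1$, or the face containing it, contributes at most 2, and all other terms are at most 0. So equality holds everywhere and $O$ is a square operation. As $O$ is not trivial, $R$ has a vertex of degree 4, which excludes $k\ge5$.

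For a square operation, the pole points have the same degrees in $R$ as in $R_G$, and all other vertices have degree 4. So assume that $R_G$ has minimum degree at least 4. By Lemma~\ref{lem:radial}(iii), we must show that (i)--(iv) hold exactly if $R$ has no non-contractible closed walk of length at most 6.

If $(a,b)=(1,1)$, then $R$ consists of the edges joining each centre to the four corners of its quadrangle, which gives (i). So let $a\ge2$. The unit squares make $\Sigma$ flat outside the pole points, and they define the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ there. We call the $\|\cdot\|_1$-length of a curve its \emph{cost}. A straight segment between vertices of $R$ is homotopic to a staircase walk in $R$ whose length is the cost of the segment. An edge of $R_G$ costs $a+b$, and a diagonal costs $2a$.

\medskip
\emph{The conditions are necessary.} A 2-cycle of $R_G$ is non-contractible, by Claim~1 in the proof of Lemma~\ref{lem:radial} and because no face has size 2. A loop of $G_i$ is homotopic in $\Sigma$ to such a 2-cycle. This gives (ii) and (iii).

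A Petrie walk of odd length $n$ is a one-sided closed straight line of cost $n(a+b)$. If $a+b$ is even, the centres are vertices of $R$, and we get a walk of this length. Otherwise $b=0$, $a$ is odd, and the line runs along the middle of a row of $na$ unit squares. It is then homotopic to a closed walk of length $na+1$, which is at most 6 if $na\le6$. This gives (iv).

\medskip
\emph{The conditions are sufficient.} Suppose that $R$ has a non-contractible closed walk of length at most 6. By compactness there is a non-contractible closed curve that is shortest for the norm $\|\cdot\|_1+\frac17\|\cdot\|_2$. Its cost is less than 7. The norm is strictly convex, so the curve is straight outside the pole points. If it avoids them and is two-sided, we move it parallel to itself until it meets one. So there are two cases.

In the first case the curve is a closed chain of segments between pole points, with no pole points inside the segments. Its cost is an integer, so it is at most 6. Each segment has a displacement $z\omega$, where $z\in\mathbb Z[\ii]$ has coprime coordinates, and costs at least $|z||\omega|\ge2|z|$. Call the segment \emph{odd} if its ends have different types, that is, if the coordinate sum of $z$ is odd. The number of odd segments is even.

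An even segment that is not a diagonal costs at least $2\sqrt{10}>6$. An odd segment that is not an edge of $R_G$ costs at least $2\sqrt5>4$, and a second odd segment adds at least 2. So only edges of $R_G$, of cost at least 2, and diagonals, of cost at least 4, occur. The chain is therefore a single diagonal with $2a\le6$, or a 2-cycle of $R_G$ with $2(a+b)\le6$. This violates (ii) or (iii).

In the second case the curve is a one-sided closed straight line without pole points. Unfolding the quadrangles along it gives a glide reflection that preserves $\omega\mathbb Z[\ii]$ and the types of its points, and whose axis contains no lattice point. Choose coordinates in which this lattice is $\mathbb Z^2$. Up to symmetry, the glide reflection is
\[(x,y)\mapsto(x+n,\,1-y)\qquad\text{or}\qquad(x,y)\mapsto(y+n,\,x+n+1)\]
for an integer $n$. The second map exchanges the types, and the first preserves them only for odd $n$. So the line is a Petrie walk of odd length $|n|$ and cost $|n|(a+b)\le6$, which violates (iv).
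\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
If $G$ is $c4$-embedded, then $R_G$ has no non-contractible closed walk of length at most 6. Each configuration excluded in (i)--(iv) would give one. For (iv), note that $n\le3$ and that a Petrie walk of odd length $n$ is homotopic to a closed walk of length $n+1$ in $R_G$. All other statements are contained in Theorem~\ref{thm:large} and its proof.
\end{proof}

\section{Future work}

By Theorem~\ref{thm:main}, the class of graphs with at least two edges that an operation makes polyhedral is one of finitely many classes. The properties in Table~\ref{tab} are not independent, and we have not determined which combinations occur.

It is proved in \cite{BV} that operations never decrease the face-width in orientable surfaces. It would be interesting to find, for each operation $O$, the largest factor by which it multiplies the face-width of every graph.

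Theorem~\ref{thm:large} shows that being $ck$-embedded is very restrictive for $k\ge4$, mainly because of the condition on face sizes. Our results do not say which operations preserve 4- or 5-connectivity when that condition is dropped, nor for which individual graphs $O(G)$ is 3-connected without being polyhedral.

\end{document}
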